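\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Product structure and volume-preserving homeomorphisms]{Rigidity of Euclidean product structure: volume-preserving homeomorphisms and the exact integrability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
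\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $n\ge2$. Kleiner, M\"uller, Sz\'ekelyhidi and Xie proved that a $W^{1,2}$ map on a product domain in $\R^n\times\R^n$ is a product map if its differential is almost everywhere invertible and preserves or swaps the factors \cite{KMSX26}. They also showed that this fails for maps with gradient in weak $L^2$ \cite{KMSX24}. This paper strengthens the second result in two ways.

First, we show that rigidity fails for \emph{volume-preserving homeomorphisms} $u$ such that both $\nabla u$ and $\nabla u^{-1}$ lie in weak $L^2$, see Theorem~\ref{t:main}. In fact, such homeomorphisms with factor-preserving or factor-swapping differential approximate every bi-Lipschitz map with Jacobian one.

Second, we determine exactly how small the gradient of a counterexample can be. For a nonincreasing function $\mu$, a counterexample with $|\{|\nabla u|>t\}|=O(\mu(t))$ exists if and only if
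\begin{equation}\label{e:threshold}
\liminf_{t\to\infty}\ t\int_t^\infty\mu(s)\,ds>0 .
\end{equation}
When it exists, it can be chosen to be a volume-preserving homeomorphism whose inverse obeys the same bound, see Theorems~\ref{t:rigid} and~\ref{t:flexible}.

\subsection{Setting and main results}

Throughout, $n\ge2$ and $d=2n$. We write $|X|$ for the operator norm of a matrix, $l_A(x)=Ax$, and $\nabla u^{-1}$ for the gradient of the inverse map. Let $L_1$ and $L_2$ be the spaces of block diagonal and block anti-diagonal $d\times d$ matrices with $n\times n$ blocks, and put
\[
L=L_1\cup L_2,\qquad \Sigma=\{X\in\R^{d\times d}:\det X=1\},\qquad K=L\cap\Sigma .
\]
Matrices in $L$ are called \emph{split}. Note that $K$ is a group. If $\Omega_1,\Omega_2\subset\R^n$ are open and connected, a map $f:\Omega_1\times\Omega_2\to\R^d$ is \emph{split} if it agrees almost everywhere with a map of the form $(g(x),h(y))$ or of the form $(h(y),g(x))$. The two results mentioned above read as follows.

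\begin{theorem}[{\cite[Theorem 1.1, Theorem 1.2]{KMSX24}, \cite{KMSX26}}]\label{t:known}\leavevmode
\begin{enumerate}
\item[(i)] A map $f\in W^{1,2}_{\rm loc}(\Omega_1\times\Omega_2;\R^d)$ with split and invertible differential almost everywhere is split.
\item[(ii)] Let $\Omega\subset\R^d$ be a bounded domain with $|\partial\Omega|=0$, and let $A\in\R^{d\times d}$, $\alpha\in[0,1)$, $\delta>0$. Some $u\in W^{1,1}(\Omega)\cap C^\alpha(\overline\Omega)$ satisfies $u=l_A$ on $\partial\Omega$, $\|u-l_A\|_{C^\alpha}<\delta$, $\nabla u\in K$ a.e., and $|\{|\nabla u|>t\}|\le M(1+|A|^2)|\Omega|t^{-2}$ for all $t>0$, with $M=M(n)$.
\end{enumerate}
\end{theorem}

The construction behind (ii) passes through matrices of rank at most one and does not produce injective maps. For $n=1$, area-preserving bi-Lipschitz counterexamples are given in \cite{KMSX26}. For $n\ge2$ these are excluded by (i), and to our knowledge no injective counterexample was known in any Sobolev class.

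Fix a continuous, concave, increasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega(r)/r\to\infty$ as $r\to0$, and set
\[
\|v\|_\omega=\sup|v|+\sup_{x\ne x'}\frac{|v(x)-v(x')|}{\omega(|x-x'|)} .
\]
If $\omega(r)=r\log(1/r)$ for small $r$, this norm controls the $C^\alpha$ norm for every $\alpha<1$.

\begin{theorem}\label{t:main}
There is $M=M(n)$ such that the following holds. For every nonempty bounded open set $\Omega\subset\R^d$, every $A\in\R^{d\times d}$ and every $\delta>0$ there is a continuous map $u\in W^{1,1}_{\rm loc}(\R^d;\R^d)$ such that
\begin{itemize}
\item $u=l_A$ outside $\Omega$ and $\|u-l_A\|_\omega<\delta$;
\item $\nabla u\in L\cap\Sigma$ a.e.\ in $\Omega$, and each of the sets $\{\nabla u\in L_1\}$ and $\{\nabla u\in L_2\}$ meets every ball in $\Omega$ in positive measure;
\item for all $t>0$,
\[
|\{x\in\Omega:|\nabla u(x)|>t\}|\le M(1+|A|^2)\,|\Omega|\,t^{-2};
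\]
\item if $\det A\ge1$, then $u$ is a homeomorphism of $\R^d$ and $\|u^{-1}-l_{A^{-1}}\|_\omega<\delta$;
\item if $\det A=1$, then in addition $u$ preserves Lebesgue measure, $u^{-1}\in W^{1,1}_{\rm loc}$, $\nabla u^{-1}\in L\cap\Sigma$ a.e.\ in $A\Omega$, and for all $t>0$,
\[
|\{y\in A\Omega:|\nabla u^{-1}(y)|>t\}|\le M(1+|A^{-1}|^2)\,|\Omega|\,t^{-2}.
\]
\end{itemize}
\end{theorem}

The condition $\det A\ge1$ is necessary for an orientation-preserving homeomorphism with these properties, since the area formula gives $|\Omega|=\int_\Omega|\det\nabla u|\le|\det A|\,|\Omega|$. We do not consider orientation-reversing homeomorphisms with positive Jacobian. Clearly $\det A=1$ is necessary if volume is to be preserved as well. By Theorem~\ref{t:known}(i), the modulus $\omega(r)=r$ cannot be admitted.

The next two theorems close the gap between $L^2$ and weak $L^2$.

\begin{theorem}\label{t:rigid}
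Let $f\in W^{1,1}_{\rm loc}(\Omega_1\times\Omega_2;\R^d)$ have split and invertible differential almost everywhere. Assume that, for every ball $B$ with closure in $\Omega_1\times\Omega_2$,
\begin{equation}\label{e:rigid}
\liminf_{t\to\infty}\ t\int_B(|\nabla f|-t)_+\,dz=0 .
\end{equation}
Then $f$ is split.
\end{theorem}

The integral in \eqref{e:rigid} equals $\int_t^\infty|B\cap\{|\nabla f|>s\}|\,ds$. Hence a bound $|\{|\nabla f|>t\}|\le C\mu(t)$ forces splitting whenever \eqref{e:threshold} fails. The converse holds in a strong form.

\begin{theorem}\label{t:flexible}
Let $\mu:(0,\infty)\to[0,\infty)$ be nonincreasing and satisfy \eqref{e:threshold}. Let $\Omega\subset\R^d$ be nonempty, bounded and open, let $f:\overline\Omega\to\R^d$ be a bi-Lipschitz embedding with $\det\nabla f=1$ a.e.\ in $\Omega$, and let $\delta>0$. Then there are a constant $C$ and a volume-preserving homeomorphism $u:\overline\Omega\to f(\overline\Omega)$ such that
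\begin{itemize}
\item $u=f$ on $\partial\Omega$ and $\|u-f\|_\omega+\|u^{-1}-f^{-1}\|_\omega<\delta$;
\item $u\in W^{1,1}(\Omega)$, $u^{-1}\in W^{1,1}(f(\Omega))$, and both gradients lie in $L\cap\Sigma$ almost everywhere;
\item $|\{|\nabla u|>t\}|+|\{|\nabla u^{-1}|>t\}|\le C\mu(t)$ for all $t>0$.
\end{itemize}
In particular, if $\Omega=\Omega_1\times\Omega_2$, $f$ is not split and $\delta$ is small, then $u$ is not split.
\end{theorem}

Besides $\mu(t)=t^{-2}$, one may take $\mu(t)=1/(k!\,(k+1)!)$ for $k!\le t<(k+1)!$. This gives non-split homeomorphisms in $\bigcap_{p<2}W^{1,p}$ with $\liminf_{t\to\infty}t^2|\{|\nabla u|>t\}|=0$. So the integrated form of \eqref{e:rigid} is essential.

\begin{corollary}\label{c:spaces}
Let $\Omega=\Omega_1\times\Omega_2$ be bounded, and consider maps $f\in W^{1,1}(\Omega;\R^d)$ with split and invertible differential almost everywhere.
\begin{enumerate}
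\item[(i)] Let $\mathsf X$ be a rearrangement-invariant Banach function space on $\Omega$. All such maps with $|\nabla f|\in\mathsf X$ are split if and only if $L^{2,\infty}(\Omega)\not\subset\mathsf X$.
\item[(ii)] Let $\Theta:[0,\infty)\to[0,\infty)$ be convex with $\Theta(0)=0$. All such maps with $\int_\Omega\Theta(|\nabla f|)<\infty$ are split if and only if $\int_1^\infty\Theta(t)t^{-3}\,dt=\infty$.
\end{enumerate}
Both equivalences remain true if only volume-preserving homeomorphisms are considered.
\end{corollary}

For example, rigidity holds in every Lorentz space $L^{2,q}$ with $q<\infty$ and in $L^2\log^{-1}L$. It fails in $L^2\log^{-1-\eps}L$ for every $\eps>0$.

\subsection{Strategy of the proof}

We use convex integration with staircase laminates. These were introduced by Faraco \cite{Far03}, see also \cite{AFS08}, and turned into a general method in \cite{KMSX24}. From \cite{KMSX24} we take the division into stages and the idea of restarting the construction on small error sets. A version in which the restarts stay in an open set of matrices is given in \cite{BKMSV}. Sobolev and bi-Sobolev homeomorphisms with gradients of low rank were constructed in \cite{LM16,FMO18,Oli16}. The new difficulty here is to travel between $L_1$ and $L_2$ inside $\Sigma$, with critical bounds on both $X$ and $X^{-1}$.

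Call a matrix \emph{monomial} if it has exactly one nonzero entry in every row and every column. There are three stages.
\begin{enumerate}
\item[(Stage 1)] Pass from an arbitrary matrix to $\Sigma$, staying in $\{\det\ge1\}$ if one starts there. This uses the staircase of \cite[Example 3.1]{KMSX24}.
\item[(Stage 2)] Pass from $\Sigma$ to the monomial matrices in $\Sigma$ by a bounded laminate.
\item[(Stage 3)] Pass from the monomial matrices in $\Sigma$ to $K$.
\end{enumerate}
The exponent $2$ arises in Stage 3. Up to symmetries, a monomial matrix is a direct sum of $n$ monomial blocks in $SL(2)$, acting in the planes spanned by $e_i$ and $e_{n+i}$. It is split exactly when the blocks are all diagonal or all anti-diagonal. We show that the type of a block $Y$ can be changed by a laminate in $SL(2)$, except on an event of probability about $|Y|/T$, on which its size grows to about $T$. Here $T$ can be chosen freely. To remain non-split up to size $T$, blocks of \emph{both} types must survive, and this has probability about $T^{-2}$. Choosing the successive values of $T$ at random gives every tail allowed by \eqref{e:threshold}.

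For Theorem~\ref{t:rigid} we start, as in \cite{KMSX26}, from the vanishing of the mixed components of $df_1\wedge df_2$. We give this a distributional meaning by Lipschitz truncation \cite{AF84}, and return to pointwise information by a blow-up in the spirit of \cite{Mul90}. Conditions like \eqref{e:rigid} and the one in Corollary~\ref{c:spaces}(ii) are familiar from the theory of Jacobians below the natural exponent \cite{IS92,KZ02,KKMOZ}.

Section~\ref{s:lip} contains the piecewise affine building blocks. Section~\ref{s:stair} introduces branching staircases and two laminates in $SL(2)$. Section~\ref{s:sobolev} converts branching staircases into maps. The three stages are carried out in Section~\ref{s:proofs}, where Theorems~\ref{t:main} and~\ref{t:flexible} are proved. Section~\ref{s:rigid} proves Theorem~\ref{t:rigid} and Corollary~\ref{c:spaces}.

\section{Lipschitz and bi-Lipschitz differential inclusions}\label{s:lip}

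\subsection{Basic definitions and tools}

\begin{itemize}
\item \textbf{Step functions.} A function on a bounded open set is a \emph{step function} if it has finitely many values and is locally constant on an open subset of full measure.

\item \textbf{Elementary maps.} For $U\subset\R^d$ bounded and open, $\cE(A,U)$ is the set of Lipschitz maps $v:\R^d\to\R^d$ such that $v=l_A$ outside $U$ and $\nabla v$ is a step function on $U$. \emph{If $\det A\ge1$, we require in addition that $v$ be a bi-Lipschitz homeomorphism of $\R^d$ with $\det\nabla v\ge1$ a.e.} If $\det A=1$, then $\int_U\det\nabla v=|AU|=|U|$. Hence in this case $\nabla v\in\Sigma$ a.e.\ and $v$ preserves volume.

\item \textbf{Gradient distributions.} $\cG(A)$ is the set of distributions of $\nabla v$ on the cube $Q_0=(0,1)^d$, for $v\in\cE(A,Q_0)$. These are finitely supported probability measures with barycenter $A$.

\item \textbf{Insertion.} Let $u\in\cE(A,U)$ satisfy $\nabla u=B$ on a nonempty open set $V\subset U$. Let $v\in\cE(B,P)$, where $P$ is an open parallelepiped. Fill $V$, up to a null set, with disjoint copies $x_i+r_iP\subset V$ of diameter at most $\eps$, and put
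\[
\tilde u(x)=u(x)+\sum_ir_i\,(v-l_B)\Big(\frac{x-x_i}{r_i}\Big).
\]
On each copy, $\nabla\tilde u$ is distributed as $\nabla v$ is on $P$. Moreover $\tilde u\in\cE(A,U)$. Indeed, the partial sums have gradients in a fixed finite set, so they are uniformly Lipschitz. If $\det A\ge1$, then $\tilde u=u\circ\phi$, where $\phi$ is the identity off the copies and maps each copy onto itself by a rescaled version of $B^{-1}v$. So $\tilde u$ is bijective. The partial sums have the same form and are uniformly bi-Lipschitz, and hence $\tilde u$ is bi-Lipschitz.

These Lipschitz bounds do not depend on $\eps$. Also $|\tilde u-u|\le C\eps$ and, if $\det A\ge1$, $|\tilde u^{-1}-u^{-1}|\le\eps$. Since $\min(r,\eps)/\omega(r)\le\eps/\omega(\eps)$, we have, as $\eps\to0$,
\begin{equation}\label{e:small}
\|\tilde u-u\|_\omega\to0,\qquad\text{and}\quad\|\tilde u^{-1}-u^{-1}\|_\omega\to0\ \text{ if }\det A\ge1.
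\end{equation}
\end{itemize}
Insertion shows that $Q_0$ may be replaced by any parallelepiped in the definition of $\cG(A)$.

\begin{definition}\label{d:attainable}
A finitely supported probability measure $\nu$ with barycenter $A$ is \emph{attainable} if there is $R<\infty$ such that, for each $\eps\in(0,1)$, some $\gamma\in\cG(A)$ is supported in $\{|X|\le R\}$ and satisfies $\gamma\ge(1-\eps)\nu$.
\end{definition}

An attainable measure with barycenter in $\Sigma$ is supported in $\Sigma$. We write $G\gamma H$ for the image of $\gamma$ under $X\mapsto GXH$. We write $\gamma_1*\gamma_2$ for the law of $X_1X_2$, where $X_1,X_2$ are independent with laws $\gamma_1,\gamma_2$.

\begin{lemma}\label{l:rules}\leavevmode
\begin{enumerate}
\item[(a)] If $\lambda\delta_B+\sigma\in\cG(A)$ with $\lambda>0$, $\sigma\ge0$, and if $\gamma\in\cG(B)$, then $\lambda\gamma+\sigma\in\cG(A)$. In particular $\cG(A)$ is convex.
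\item[(b)] Let $H\in\Sigma$, and assume that $G\in\Sigma$ or $A\in\Sigma$. If $\gamma\in\cG(A)$, then $G\gamma H\in\cG(GAH)$.
\item[(c)] If $A_1,A_2\in\Sigma$ and $\gamma_i\in\cG(A_i)$, then $\gamma_1*\gamma_2\in\cG(A_1A_2)$.
\end{enumerate}
The same rules hold for attainable measures with the corresponding barycenters. Moreover:
\begin{enumerate}
\item[(d)] If $\nu$ is a probability measure, $0\le\theta<1$, and $(1-\theta)\nu+\theta\delta_A$ is attainable with barycenter $A$, then $\nu$ is attainable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), cut the open set where the gradient is $B$ by a hyperplane to obtain an open subset of measure $\lambda$, and insert there. Convexity follows by starting from $\delta_A$. For (b), use $x\mapsto Gv(Hx)$. For (c), start with $\gamma_1A_2$ and replace each atom $XA_2$ by $X\gamma_2$. Applying these operations to approximating measures gives the rules for attainable measures.

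For (d), choose $\gamma\ge(1-\eps)((1-\theta)\nu+\theta\delta_A)$ as in Definition~\ref{d:attainable}, and repeatedly substitute $\gamma$ for the indicated mass at $A$. After $m-1$ substitutions we have an element of $\cG(A)$ which is supported in the support of $\gamma$ and dominates $(1-\eps)^m(1-\theta^m)\nu$. Take $m$ large and then $\eps$ small.
\end{proof}

\subsection{Laminates and differential inclusions}

A \emph{laminate of finite order} is a measure obtained from a Dirac mass by finitely many splittings of an atom along a rank-one segment, each preserving the barycenter. The next lemma is essentially known. See \cite[Lemmas 2.1, 2.2]{KMSX24} for the unconstrained case, and M\"uller--\v Sver\'ak \cite{MS99} and Conti \cite{Con08} for the constraint $\det=1$. We give a short proof in which injectivity is visible.

\begin{lemma}\label{l:simple}\leavevmode
\begin{enumerate}
\item[(i)] A laminate of finite order whose barycenter has determinant less than $1$ is attainable.
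\item[(ii)] If $\rank(A_1-A_2)=1$, $\det A_1\ge1$, $\det A_2\ge1$ and $\lambda\in(0,1)$, then $\lambda\delta_{A_1}+(1-\lambda)\delta_{A_2}$ is attainable. If $A_1,A_2\in\Sigma$, the bound $R$ can be chosen independently of $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\lambda A_1+(1-\lambda)A_2$ and $A_1-A_2=a\otimes\xi$. Let $h\ge0$ be a periodic saw-tooth function with slopes $1-\lambda$ and $-\lambda$. For $r>0$ put
\[
v(x)=Ax+\varphi(x)a,\qquad\varphi(x)=\min\big\{N^{-1}h(Nx\cdot\xi),\ r\dist(x,\R^d\setminus Q_0)\big\}.
\]
On $Q_0$ the gradient takes its values among $A_1$, $A_2$ and $A\pm ra\otimes e_i$. The volume fractions of the saw-tooth regions with gradients $A_1$ and $A_2$ tend to $\lambda$ and $1-\lambda$ as $N\to\infty$. Iterating along the splittings proves (i), where no injectivity is required.

Consider (ii) with $\det A>1$. For small $r$ we have $\det\nabla v\ge1$. With $b=A^{-1}a$, the map $A^{-1}v(x)=x+\varphi(x)b$ preserves each line parallel to $b$. It is increasing on that line with slope at least $1/\det A$, because $1+b\cdot\nabla\varphi=\det\nabla v/\det A$. So $v$ is bijective. It has finitely many affine pieces, all invertible, and is therefore bi-Lipschitz.

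Since $\det$ is affine on rank-one lines, the remaining case is $A_1,A_2\in\Sigma$. Then $A_1=A_2(I+V)$, where $V$ has rank one and trace zero. Thus $A^{-1}A_1=I+(1-\lambda)V$ and $A^{-1}A_2=I-\lambda V$. As $d\ge3$, the matrix $V$ is conjugate to $e_1\otimes e_2$ by an element of $\Sigma$. By Lemma~\ref{l:rules}(b), it suffices to treat $A=I$ and $V=e_1\otimes e_2$ with the bound $R=16$.

Let $c_k$ be the fractional part of $-k\lambda$, so that $c_{k+1}-c_k\in\{1-\lambda,-\lambda\}$. For a large integer $N$, let $\bar c$ be the mean of $c_0,\dots,c_N$. Let $g_1:\R\to\R$ be the continuous function which vanishes outside $(0,N+1)$ and has slope $c_k-\bar c$ on $(k,k+1)$ for $0\le k\le N$. Then $|g_1'|\le1$ and $|g_1|\le N$. Write $\hat x=(x_1,x_3,\dots,x_d)$ and
\[
g_2(\hat x)=\min\big\{1,\dist(\hat x,\R^{d-1}\setminus(0,N^2)^{d-1})\big\}.
\]
Consider two shears and their commutator,
\[
S_1(x)=x+g_1(x_2)e_1,\qquad S_2(x)=x+g_2(\hat x)e_2,\qquad v=S_1^{-1}S_2^{-1}S_1S_2 .
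\]
The map $v$ is a volume-preserving bi-Lipschitz homeomorphism with finitely many affine pieces, and $|\nabla v|\le16$.

If $x_2\notin(-1,N+1)$, then $S_1$ fixes both $x$ and $S_2x$. If $\hat x\notin(-N,N^2+N)^{d-1}$, then $S_2$ fixes both $x$ and $S_1x$. In either case $v(x)=x$. So $v\in\cE(I,P)$ for the box
\[
P=\{-1<x_2<N+1,\ \hat x\in(-N,N^2+N)^{d-1}\}.
\]
The smaller box $\{0<x_2<N,\ \hat x\in(N+1,N^2-N-1)^{d-1}\}$ fills a fraction of $P$ tending to $1$. On it,
\[
v(x)=x+\big(g_1(x_2+1)-g_1(x_2)\big)e_1,
\]
so that $\nabla v=I+(c_{k+1}-c_k)e_1\otimes e_2$ for $k<x_2<k+1$. The number of $k\in\{0,\dots,N-1\}$ with $c_{k+1}-c_k=1-\lambda$ is $N\lambda+c_N-c_0$. Letting $N\to\infty$ finishes the proof.
\end{proof}

The following consequence allows us to correct small errors. It is needed only for non-affine boundary data.

\begin{lemma}\label{l:correct}
For each compact set $\mathcal C\subset\Sigma$ there is $c\ge1$ with the following property. For every $E\in\mathcal C$, some $\gamma_E\in\cG(E)$ is supported in $\{|X|\le c\}$ and satisfies $\gamma_E(\{I\})\ge1-c|E-I|$.
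\end{lemma}

\begin{proof}
The rank-one matrices $e_i\otimes e_j$ and $(e_i+e_j)\otimes(e_i-e_j)$, $i\ne j$, span the trace-free matrices. Choose a basis $V_1,\dots,V_m$ among them. By the inverse function theorem, each $E\in\Sigma$ near $I$ is a product $\prod_i(I+s_iV_i)$ with $|s_i|\le C|E-I|<1$.

If $s_i\ne0$, apply Lemma~\ref{l:simple}(ii) with $\eps=|s_i|$ to
\[
I+s_iV_i=(1-|s_i|)I+|s_i|(I\pm V_i).
\]
This gives an element of $\cG(I+s_iV_i)$ with uniformly bounded support and with mass at least $1-2|s_i|$ at $I$. If $s_i=0$, take $\delta_I$. Now use Lemma~\ref{l:rules}(c). For $E\in\mathcal C$ outside a fixed neighbourhood of $I$, take $\gamma_E=\delta_E$ and enlarge $c$.
\end{proof}

\section{Branching staircase laminates}\label{s:stair}

\subsection{Branching staircases}

In a staircase laminate in the sense of \cite{KMSX24}, one atom remains to be split after each step. We need to allow several, and this is most easily expressed in probabilistic language.

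\begin{definition}\label{d:staircase}
Let $B\in\R^{d\times d}$ and $S\subset\R^{d\times d}$. A \emph{branching staircase from $B$ to $S$} is a sequence of random matrices $X_0=B,X_1,X_2,\dots$, each with finitely many values, such that
\begin{enumerate}
\item the conditional law of $X_{k+1}$ given $X_0,\dots,X_k$ is attainable and has barycenter $X_k$;
\item almost surely $\tau=\min\{k:X_k\in S\}$ is finite, and $X_k=X_\tau$ for $k\ge\tau$.
\end{enumerate}
The law of $X_\tau$ is called the \emph{terminal law}.
\end{definition}

If $S'\subset S$, a staircase to $S$ can be continued from $X_\tau$ by a staircase to $S'$. The result is a staircase to $S'$.

\subsection{Two laminates in $SL(2)$}

In this subsection $SL(2)$ is regarded as the subgroup of $\Sigma$ acting in an arbitrary fixed coordinate plane. Its monomial matrices are of two \emph{types}, diagonal and anti-diagonal:
\[
D_x=\begin{pmatrix}x&0\\0&1/x\end{pmatrix},\qquad J_y=\begin{pmatrix}0&y\\-1/y&0\end{pmatrix},\qquad x,y\ne0 .
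\]
With $J=J_1$ we have $D_xJ=J_x$ and $J_yJ=D_{-y}$. That these matrices carry nontrivial laminates was found in \cite{KMSX26}, where a $T_5$ configuration is used. For the quantitative statement below, an explicit $T_4$ configuration is convenient.

\begin{lemma}\label{l:rotation}
Let $p,q\ge0$, $p^2+q^2=1$ and $x,y\ne0$. Then $pD_x+qJ_y$ is the barycenter of an attainable measure supported in
\[
\{D_{\lambda x}:\tfrac19\le\lambda\le9\}\cup\{J_{\lambda y}:\tfrac19\le\lambda\le9\}.
\]
\end{lemma}

\begin{proof}
Put $r(s)=\sqrt{(1+s)/(1-s)}$ for $|s|<1$. For either choice of sign, the curves
\begin{equation}\label{e:lines}
s\mapsto\sqrt{1-s^2}\,D_{x\,r(s)^{\pm1}}+sJ_y,\qquad s\mapsto sD_x+\sqrt{1-s^2}\,J_{y\,r(s)^{\pm1}}
\end{equation}
are affine, because $\sqrt{1-s^2}\,r(s)^{\pm1}=1\pm s$. They lie in $SL(2)$, so they are rank-one segments.

Set $P(x,y)=\frac35D_x+\frac45J_y$ and $P'(x,y)=\frac45D_x+\frac35J_y$. At $s=0,\frac35,\frac45$ we have $r(s)=1,2,3$. Hence the segments \eqref{e:lines} give the rank-one splittings
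\begin{align*}
P(x,y)&=\tfrac14J_{y/2}+\tfrac34P'(x,\tfrac32y),\\
P'(x,\tfrac32y)&=\tfrac14D_{x/2}+\tfrac34P(\tfrac32x,\tfrac32y),\\
P(\tfrac32x,\tfrac32y)&=\tfrac14J_{3y}+\tfrac34P'(\tfrac32x,y),\\
P'(\tfrac32x,y)&=\tfrac14D_{3x}+\tfrac34P(x,y).
\end{align*}
By Lemma~\ref{l:simple}(ii) and Lemma~\ref{l:rules}(a),(d), the matrix $P(x,y)$ is the barycenter of an attainable measure on $\{D_{x/2},D_{3x},J_{y/2},J_{3y}\}$.

If $q\le\frac45$, then $r=r(q)\in[1,3]$, and the first family in \eqref{e:lines} gives the possibly trivial splitting
\[
pD_x+qJ_y=(1-\tfrac54q)\,D_{x/r}+\tfrac54q\,P(3x/r,y).
\]
This proves the lemma in this case. If $q>\frac45$, apply the first case to $(pD_x+qJ_y)J=qD_{-y}+pJ_x$ and multiply by $J^{-1}$.
\end{proof}

The \emph{weight} $w(Y)$ of a monomial matrix $Y\in SL(2)$ is the sum of the absolute values of its two nonzero entries. Thus $1\le|Y|=|Y^{-1}|\le w(Y)\le|Y|+1$.

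\begin{lemma}[Changing the type]\label{l:flip}
Let $Y\in SL(2)$ be monomial and $T>|Y|$. Then $Y$ is the barycenter of an attainable measure $\nu$ on monomial matrices in $SL(2)$ such that
\begin{enumerate}
\item[(i)] the atoms $X$ of the same type as $Y$ satisfy $T/9\le|X|\le9T$;
\item[(ii)] the atoms $X$ of the other type satisfy $|X|\le9$;
\item[(iii)] the $\nu$-integral of $w$ over the atoms of the same type as $Y$ equals $w(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After multiplying on the right by a power of $J$, we may assume that $Y=D_x$ with $x>0$. Since $T^{-1}<x<T$, there are $s_-<0<s_+$ with $x\,r(s_\pm)=T^{\pm1}$. By \eqref{e:lines}, $Y$ lies on the rank-one segment with endpoints
\[
\sqrt{1-s_\pm^2}\,D_{T^{\pm1}}+|s_\pm|J_{\pm1}.
\]
Split $Y$ along this segment and apply Lemma~\ref{l:rotation} to both endpoints. This gives (i) and (ii). The diagonal atoms have positive diagonal entries, so their weight is their trace as $2\times2$ matrices. The anti-diagonal atoms have trace zero. Hence (iii) follows by taking the trace of the barycenter.
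\end{proof}

\section{Differential inclusions for Sobolev homeomorphisms}\label{s:sobolev}

We now turn staircases into maps. The result is a counterpart of \cite[Theorems 4.1, 4.3]{KMSX24} which retains injectivity and controls the inverse. It also allows a measurable coefficient $F$ in the inclusion. This will let us treat bi-Lipschitz data without approximating them by piecewise affine maps. We write
\[
\langle X\rangle=1+|X|+|\adj X|,
\]
where $\adj X$ is the adjugate, so that $\adj X=X^{-1}$ on $\Sigma$.

\begin{theorem}\label{t:realize}
Let $\cU=\Sigma$ or $\cU=\R^{d\times d}$, and let $\Psi:\cU\to[1,\infty)$ be bounded on bounded sets. Suppose that for each $B\in\cU$ we are given a branching staircase $(X^B_k)$ from $B$ to $K$, with terminal law $\nu_B$, such that
\begin{equation}\label{e:sum}
\E\sum_{k=0}^{\tau}\langle X^B_k\rangle\le\Psi(B).
\end{equation}
Let $\Omega$ be nonempty, bounded and open, let $F:\Omega\to\Sigma$ be bounded and measurable, and let $A\in\cU$ and $\delta>0$.

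Then there are a continuous map $u\in W^{1,1}_{\rm loc}(\R^d;\R^d)$ and a purely atomic measure $\eta$ on $\cU$ with $\int\Psi\,d\eta<\infty$ such that $u=l_A$ outside $\Omega$, $\|u-l_A\|_\omega<\delta$, $\nabla u\,F\in K$ a.e.\ in $\Omega$, and
\begin{equation}\label{e:distribution}
|\{x\in\Omega:\nabla u(x)F(x)\in S\}|\le|\Omega|\int\nu_B(S)\,d\eta(B)
\end{equation}
for all Borel sets $S\subset K$. In addition:
\begin{enumerate}
\item[(a)] If $\det A\ge1$, then $u$ is a homeomorphism of $\R^d$ and $\|u^{-1}-l_{A^{-1}}\|_\omega<\delta$.
\item[(b)] If $\det A=1$, then $u$ preserves volume, $u^{-1}\in W^{1,1}_{\rm loc}$, and $\nabla u^{-1}=(\nabla u)^{-1}\circ u^{-1}$.
\item[(c)] If $F\equiv I$, then $\eta=\delta_A+\eta'$ with $\eta'\ge0$ and $\int\Psi\,d\eta'\le1$, and both sets $\{\nabla u\in L_i\}$ meet every ball in $\Omega$ in positive measure.
\end{enumerate}
\end{theorem}

\begin{proof}
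We normalize Lebesgue measure so that $|\Omega|=1$. By \eqref{e:sum}, $\langle B\rangle\le\Psi(B)$. Put $\bar\Psi(R)=\sup\{\Psi(B):B\in\cU,\ |B|\le R\}$. Let $\mathcal C\subset\Sigma$ be a compact set containing the values of $F$. Let $c$ be the constant of Lemma~\ref{l:correct} for the set $\mathcal C^{-1}\mathcal C$, and put $c'=4c\max_{G\in\mathcal C}|G^{-1}|$.

\smallskip
\noindent\textbf{Step 1. The inductive data.}
We construct maps $u_k\in\cE(A,\Omega)$, step functions $F_k:\Omega\to\mathcal C$ and numbers $R_k$ such that $Z_k:=\nabla u_k\,F_k$ satisfies $|Z_k|\le R_k$, and
\begin{equation}\label{e:Fk}
c'\,\bar\Psi(cR_k)\,\|F_k-F\|_{L^1}\le2^{-k-2}.
\end{equation}
If $F\equiv I$ we take $F_k\equiv I$. The values of $Z_k$ automatically lie in $\cU$.

At time $k$ the set $\Omega$ is also partitioned, up to a null set, into finitely many open sets $U_s$. A \emph{label} $s=(l;Y_0,\dots,Y_{k-l})$ consists of a starting time $l\le k$ and an initial path, of positive probability, of the staircase $X^{Y_0}$. On $U_s$ the functions $\nabla u_k$ and $F_k$ are locally constant, and $Z_k=Y_s:=Y_{k-l}$. Let $\eta_l(\{B\})$ be the measure of the set with label $(l;B)$ at time $l$. We shall have
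\begin{equation}\label{e:labels}
|U_s|\le\eta_l(\{Y_0\})\ \Prob\big(X^{Y_0}_i=Y_i\text{ for }0\le i\le k-l\big).
\end{equation}
For $k\ge0$, let $\Omega^{(k+1)}_{error}$ be the union of the sets at time $k+1$ whose starting time is $k+1$. We shall also have
\begin{equation}\label{e:error}
\int_{\Omega^{(k+1)}_{error}}\Psi(Z_k)+\Psi(Z_{k+1})\,dx\le2^{-k-1}.
\end{equation}

To begin, let $u_0=l_A$ and $R_0=|A|\max_{G\in\mathcal C}|G|$. Choose $F_0$ satisfying \eqref{e:Fk}. Give the label $(0;B)$ to the open set on which $F_0$ is locally constant and $AF_0=B$.

\smallskip
\noindent\textbf{Step 2. From $k$ to $k+1$.}
For each label $s$, let $\kappa_s$ be the conditional law of the next matrix in its staircase. Since $\kappa_s$ is attainable and $\Psi$ is locally bounded, there are $\eps_s\in(0,1)$ and a probability measure $\rho_s$ with
\[
\gamma_s=(1-\eps_s)\kappa_s+\eps_s\rho_s\in\cG(Y_s),\qquad
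\eps_s\Big(\Psi(Y_s)+\int\Psi\,d\rho_s\Big)\le2^{-k-2}.
\]
If $Y_s\in K$, then $\kappa_s=\delta_{Y_s}$. In this case we choose $\rho_s\in\cG(Y_s)$ with an atom at $Y_s(I+e_1\otimes e_{n+1})\notin L$. This is possible by Lemma~\ref{l:simple}(ii), applied to $Y_s(I\pm e_1\otimes e_{n+1})$, and the convexity of $\cG(Y_s)$.

Let $R_{k+1}\ge cR_k$ bound the supports of all the $\gamma_s$. Only now choose $F_{k+1}$, so that \eqref{e:Fk} holds for $k+1$ and $\|F_{k+1}-F\|_{L^1}\le\|F_k-F\|_{L^1}$.

Up to a null set, $U_s$ is a finite disjoint union of open sets $V$ on which $F_k=G$ and $F_{k+1}=G'$ are constant. On $V$ we have $\nabla u_k\,G'=Y_sE$ with $E=G^{-1}G'$. Take $\gamma_E$ from Lemma~\ref{l:correct} and put $\theta=\gamma_E(\{I\})$. In $Y_s\gamma_E\in\cG(Y_sE)$, replace $\theta\delta_{Y_s}$ by $\theta\gamma_s$. By Lemma~\ref{l:rules} this gives
\begin{equation}\label{e:step}
\gamma=\theta(1-\eps_s)\kappa_s+\big[\theta\eps_s\rho_s+(1-\theta)\rho'\big]\in\cG(Y_sE),
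\end{equation}
where $\rho'$ is a probability measure supported in $\{|X|\le cR_k\}$.

Insert a map with gradient distribution $\gamma\,(G')^{-1}$ into small open cubes filling $V$. We call these the cubes of generation $k$. Doing this for each of the finitely many sets $V$ defines $u_{k+1}\in\cE(A,\Omega)$, and $Z_{k+1}$ has distribution $\gamma$ on each cube in $V$. By \eqref{e:small}, we may choose the cubes of diameter less than $2^{-k}$ and so small that
\begin{equation}\label{e:cauchy}
\|u_{k+1}-u_k\|_\omega\le2^{-k-2}\delta,\qquad\|u_{k+1}^{-1}-u_k^{-1}\|_\omega\le2^{-k-2}\delta,
\end{equation}
the latter in the case $\det A\ge1$.

For each atom $Y$ of $\gamma$, consider the open subset of the cubes in $V$ on which $Z_{k+1}$ is locally equal to $Y$. Cut it by a hyperplane into two open parts, possibly empty, the first of measure $\theta(1-\eps_s)\kappa_s(\{Y\})|V|$. The first part receives the label $s$ extended by $Y$. The second receives the label $(k+1;Y)$. Then \eqref{e:labels} holds at time $k+1$.

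The error set corresponds to the bracket in \eqref{e:step}. The terms $\theta\eps_s\rho_s$ contribute at most $2^{-k-2}$ to the integral in \eqref{e:error}. The terms $(1-\theta)\rho'$ contribute at most
\[
2\bar\Psi(cR_k)\,c\int_\Omega|F_k^{-1}F_{k+1}-I|\,dx\le c'\,\bar\Psi(cR_k)\,\|F_k-F\|_{L^1}\le2^{-k-2}.
\]
This proves \eqref{e:error} and completes the induction.

\smallskip
\noindent\textbf{Step 3. Convergence.}
Put $\eta=\sum_{l\ge0}\eta_l$. By \eqref{e:error}, $\int\Psi\,d\eta_l\le2^{-l}$ for $l\ge1$. Hence $\int\Psi\,d\eta<\infty$, and the first assertion of (c) holds.

Outside $W_k=\Omega^{(k+1)}_{error}\cup\{Z_k\notin K\}$ we have $Z_{k+1}=Z_k\in K$. By \eqref{e:labels} at time $k+1$, the integral of $\langle Z_k\rangle+\langle Z_{k+1}\rangle$ over $W_k\setminus\Omega^{(k+1)}_{error}$ is at most
\[
\sum_{l\le k}\int\E\Big[1_{\{k-l<\tau\}}\big(\langle X^B_{k-l}\rangle+\langle X^B_{k-l+1}\rangle\big)\Big]\,d\eta_l(B).
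\]
Summing over $k$ and using \eqref{e:sum} and \eqref{e:error}, we obtain
\[
\sum_k\int_{W_k}\langle Z_k\rangle+\langle Z_{k+1}\rangle\,dx\le1+2\int\Psi\,d\eta<\infty .
\]
In particular $\sum_k|W_k|<\infty$. So for almost every $x$ the sequence $Z_k(x)$ is eventually equal to some $Z(x)\in K$. The same estimate shows that $\sup_k\langle Z_k\rangle$ is integrable. By \eqref{e:Fk}, $F_k\to F$ almost everywhere. Dominated convergence now gives
\begin{equation}\label{e:L1}
\nabla u_k\to ZF^{-1},\qquad\adj\nabla u_k\to\adj(ZF^{-1})\qquad\text{in }L^1(\Omega).
\end{equation}

By \eqref{e:cauchy}, $u_k$ converges uniformly to a map $u$ with $\|u-l_A\|_\omega<\delta$. By \eqref{e:L1}, $u\in W^{1,1}_{\rm loc}$ and $\nabla u\,F=Z$. For $S\subset K$ we have $\Prob(X^B_m\in S)\le\nu_B(S)$ for all $m$. So \eqref{e:labels} gives $|\{Z_k\in S\}|\le\int\nu_B(S)\,d\eta(B)$, and \eqref{e:distribution} follows as $k\to\infty$.

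\smallskip
\noindent\textbf{Step 4. The inverse.}
If $\det A\ge1$, the maps $u_k^{-1}$ also converge uniformly. Their limit is a continuous two-sided inverse of $u$. Together with \eqref{e:cauchy} this proves (a).

If $\det A=1$, the identity $\int\varphi\circ u_k=\int\varphi$ for $\varphi\in C_c^\infty(\R^d)$ passes to the limit, so $u$ preserves volume. Moreover, by \eqref{e:L1},
\begin{align*}
-\int u^{-1}\otimes\nabla\varphi\,dy&=\lim_k\int\varphi\,\nabla u_k^{-1}\,dy=\lim_k\int(\varphi\circ u_k)\adj\nabla u_k\,dx\\
&=\int(\varphi\circ u)\,(\nabla u)^{-1}\,dx=\int\varphi\ (\nabla u)^{-1}\circ u^{-1}\,dy .
\end{align*}
This proves (b).

\smallskip
\noindent\textbf{Step 5. Both types occur in every ball.}
Let $F\equiv I$. Almost every point lies in a cube of every generation and has $Z_k\in K$ for large $k$. So a given ball in $\Omega$ contains a cube of some generation $k$ on which $\nabla u_k\in K$. By the choice of $\rho_s$, this cube contains a cube $Q$ of generation $k+1$ on which $\nabla u_{k+1}$ is a constant matrix $Y\notin L$.

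Each cube of a later generation is contained in $Q$ or disjoint from it. Hence the mean of $\nabla u_m$ over $Q$ equals $Y$ for all $m>k$, and so does the mean of $\nabla u$. As $L_1$ and $L_2$ are linear spaces, $\nabla u$ cannot lie in just one of them almost everywhere on $Q$. This completes the proof of (c).
\end{proof}

\section{Proof of the existence results}\label{s:proofs}

\subsection{The three stages and the proofs of Theorems~\ref{t:main} and~\ref{t:flexible}}

In this section $C$ denotes constants depending only on $n$, and $T_j=100^j$.

\begin{proposition}[Stage 1]\label{p:1}
For every $B\in\R^{d\times d}$ there is a branching staircase from $B$ to $\Sigma$ such that
\[
\E\sum_{k=0}^\tau(1+|X_k|)^p\le C(1+|B|)^p\qquad\text{for }1\le p\le d-1 .
\]
\end{proposition}

\begin{proposition}[Stage 2]\label{p:2}
Every $B\in\Sigma$ is the barycenter of an attainable measure supported on monomial matrices $X\in\Sigma$ with $|X|\le C|B|$ and $|X^{-1}|\le C|B^{-1}|$.
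\end{proposition}

\begin{proposition}[Stage 3]\label{p:3}
For each $j\ge0$, let $\pi_j$ be a finitely supported probability distribution on $\{j+1,j+2,\dots\}$. For every monomial $B\in\Sigma$ there are a branching staircase from $B$ to $K$ and a random integer $\ell\ge0$ such that
\begin{gather}
|X_\tau|\le C|B|\,T_\ell,\qquad|X_\tau^{-1}|\le C|B^{-1}|\,T_\ell,\label{e:3a}\\
\Prob(\ell=i)\le\frac{C}{T_i}\sum_{j<i}\frac{\pi_j(i)}{T_j}\qquad\text{for }i\ge1,\label{e:3b}\\
\E\sum_{k=0}^\tau\langle X_k\rangle\le C\langle B\rangle.\label{e:3c}
\end{gather}
\end{proposition}

The conclusion of Proposition~\ref{p:3} then holds for \emph{every} $B\in\Sigma$. If $B\in K$, take $\tau=\ell=0$. Otherwise use Proposition~\ref{p:2} as the first step.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\pi_j=\delta_{j+1}$. Then $\Prob(\ell=i)\le CT_i^{-2}$, so $\Prob(T_\ell>t)\le Ct^{-2}$ for all $t>0$. For $B\in\Sigma$, the terminal law therefore satisfies
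\begin{equation}\label{e:tails}
\nu_B(\{|X|>t\})\le C|B|^2t^{-2},\qquad\nu_B(\{|X^{-1}|>t\})\le C|B^{-1}|^2t^{-2}.
\end{equation}
For $B\notin\Sigma$, run the staircase of Proposition~\ref{p:1} first. Use its estimate with $p=2$ and $p=d-1$, and note that $\langle X\rangle\le C(1+|X|)^{d-1}$. For the combined staircase this gives
\[
\nu_B(\{|X|>t\})\le C(1+|B|^2)t^{-2},\qquad\E\sum_{k=0}^\tau\langle X_k\rangle\le C(1+|B|)^{d-1}.
\]
Let $\Psi(B)=C_1(1+|B|)^{2d}$ with $C_1=C_1(n)$ large. Then \eqref{e:sum} holds, and all the tails above are at most $\Psi(B)t^{-2}$.

Apply Theorem~\ref{t:realize} with $F\equiv I$, taking $\cU=\Sigma$ if $A\in\Sigma$ and $\cU=\R^{d\times d}$ otherwise. By \eqref{e:distribution} and (c),
\[
|\{x\in\Omega:|\nabla u(x)|>t\}|\le\big(C(1+|A|^2)+1\big)|\Omega|\,t^{-2}.
\]
If $A\in\Sigma$, then by (b) the distribution of $\nabla u^{-1}$ on $A\Omega$ is that of $(\nabla u)^{-1}$ on $\Omega$. The bound for the inverse follows in the same way from \eqref{e:tails}. The other assertions are contained in Theorem~\ref{t:realize}.
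\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flexible}]
We may assume that $\mu(t)\to0$ as $t\to\infty$, since otherwise we can replace $\mu$ by $\min(1,t^{-2})$. By \eqref{e:threshold}, $\mu$ is positive and there is $c>0$ with $\int_t^\infty\mu\ge c/t$ for all $t\ge1$.

\smallskip
\noindent\textbf{Step 1. Choice of the $\pi_j$.}
Fix $B\in\Sigma$. Let $\Lambda=C\max(|B|,|B^{-1}|)\ge1$, with $C$ from \eqref{e:3a}. Put
\[
m_i=T_i\big(\mu(\Lambda T_i)-\mu(\Lambda T_{i+1})\big),\qquad\sigma_j=\sum_{i>j}m_i .
\]
Since $\mu(\Lambda T_l)=\sum_{i\ge l}m_i/T_i$, exchanging the order of summation gives
\[
\frac{c}{\Lambda T_{j+1}}\le\int_{\Lambda T_{j+1}}^\infty\mu\le\Lambda\sum_{l>j}(T_{l+1}-T_l)\,\mu(\Lambda T_l)\le100\,\Lambda\,\sigma_j .
\]
Thus $\sigma_j\ge\beta/T_j$, where $\beta=10^{-4}c\Lambda^{-2}$. We claim that the $\pi_j$ can be chosen so that
\begin{equation}\label{e:allocation}
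\sum_{j<i}\frac{\pi_j(i)}{T_j}\le\frac{2m_i}{\beta}\qquad\text{for all }i\ge1 .
\end{equation}

If $\sigma_0=\infty$, choose disjoint finite sets of indices, the $j$-th contained in $\{i>j\}$, on each of which the $m_i$ sum to at least $\beta$. Let $\pi_j(i)$ be proportional to $m_i$ on the $j$-th set. Then \eqref{e:allocation} holds.

If $\sigma_0<\infty$, the intervals $I_i=(\sigma_i,\sigma_{i-1}]$ are disjoint and have length $m_i$. Those with $i>j$ cover $(0,\sigma_j]$. The intervals $I_j'=(\beta/(2T_j),\beta/T_j]\subset(0,\sigma_j]$ are also disjoint. Put $\pi_j(i)=|I_i\cap I_j'|/|I_j'|$. This is a probability distribution on $\{i>j\}$, and it has finite support because $\sigma_i\to0$. The left side of \eqref{e:allocation} equals $2\beta^{-1}\sum_j|I_i\cap I_j'|\le2m_i/\beta$. This proves the claim.

\smallskip
\noindent\textbf{Step 2. The tail.}
Use these $\pi_j$ for the staircase from $B$. For $t\ge\Lambda$, let $i_0\ge1$ be minimal with $\Lambda T_{i_0}>t$. By \eqref{e:3a}, \eqref{e:3b} and \eqref{e:allocation},
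\[
\nu_B(\{\max(|X|,|X^{-1}|)>t\})\le\frac C\beta\sum_{i\ge i_0}\frac{m_i}{T_i}=\frac C\beta\,\mu(\Lambda T_{i_0})\le\frac C\beta\,\mu(t).
\]
For $t<\Lambda$ the left side is at most $1\le\mu(t)/\mu(\Lambda)$. Set
\[
\Psi(B)=C\langle B\rangle+C/\beta+1/\mu(\Lambda).
\]
This function is bounded on bounded subsets of $\Sigma$. It satisfies \eqref{e:sum}, and
\begin{equation}\label{e:mutail}
\nu_B(\{\max(|X|,|X^{-1}|)>t\})\le\Psi(B)\,\mu(t)\qquad\text{for all }t>0.
\end{equation}

\smallskip
\noindent\textbf{Step 3. The map.}
Apply Theorem~\ref{t:realize} on the open set $f(\Omega)$ with $\cU=\Sigma$, $A=I$, $F=\nabla f\circ f^{-1}$ and a small $\delta'>0$. Call the resulting homeomorphism $v$, and put $u=v\circ f$. This is a volume-preserving homeomorphism of $\overline\Omega$ onto $f(\overline\Omega)$ which equals $f$ on $\partial\Omega$.

The chain rule applies to $u$ because $f$ is bi-Lipschitz. It applies to $u^{-1}=f^{-1}\circ v^{-1}$ because $f^{-1}$ is Lipschitz and $v^{-1}$ is a measure-preserving Sobolev map. We get
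\[
\nabla u=(\nabla v\,F)\circ f\in K,\qquad\nabla u^{-1}=(\nabla u)^{-1}\circ u^{-1}\in K
\]
almost everywhere. The tail bounds follow from \eqref{e:distribution} and \eqref{e:mutail}.

Finally, with constants $C_f$ depending on $f$, concavity of $\omega$ gives $\|u-f\|_\omega\le C_f\delta'$. The map $u^{-1}-f^{-1}$ is bounded by $C_f\delta'$, and its increments at distance $r$ are at most $C_f(r+\delta'\omega(r))$. Hence $\|u^{-1}-f^{-1}\|_\omega\le C_f(\delta'+\delta'/\omega(\delta'))$. It remains to take $\delta'$ small.
\end{proof}

\subsection{Stage 1: Proof of Proposition~\ref{p:1}}

Let $B\notin\Sigma$. Write $B=GDH$ with $G,H\in SO(d)$ and $D$ diagonal. By Lemma~\ref{l:rules}(b) we may assume that $B$ is diagonal. If $\det B<1$, the first step splits each diagonal entry into the two values $\pm(2+|B|)$. This is attainable by Lemma~\ref{l:simple}(i). In all cases we are now at a diagonal matrix of norm at most $2+|B|$ whose determinant $\Delta$ satisfies $|\Delta|>1$.

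We go through the diagonal entries cyclically. If the current determinant is $\Delta'$, we split the current entry $a$ into $a/\Delta'$ and $2a$. The second value has probability $(\Delta'-1)/(2\Delta'-1)\in(0,1)$. The first gives a matrix in $\Sigma$, where we stop. The step is attainable, by Lemma~\ref{l:simple}(ii) if $\Delta'>1$ and by Lemma~\ref{l:simple}(i) if $\Delta'<-1$.

The probability of not having stopped after $k$ such steps is
\[
\frac{\Delta-1}{2^k\Delta-1}\le2^{1-k},
\]
and the norm after $k$ steps is at most $2^{1+k/d}(2+|B|)$. Since $\sum_k2^{-k}2^{k(d-1)/d}<\infty$, the estimate follows. \qed

\subsection{Stage 2: Proof of Proposition~\ref{p:2}}

Write $B=GDH$ with $G,H\in SO(d)$ and $D\in\Sigma$ diagonal. By Givens elimination, each of $G$ and $H$ is a product of $d(d-1)/2$ rotations in coordinate planes. Such a rotation has the form $pD_x+qJ_y$ with $p,q\ge0$, $p^2+q^2=1$ and $x,y\in\{\pm1\}$. By Lemma~\ref{l:rotation}, it is the barycenter of an attainable measure on monomial matrices $X$ with $|X|,|X^{-1}|\le9$.

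Convolve these measures and $\delta_D$ in the appropriate order. By Lemma~\ref{l:rules}(c), the result is attainable with barycenter $B$. Products of monomial matrices are monomial, and the bounds hold with $C=9^{d(d-1)}$. \qed

\subsection{Stage 3: Proof of Proposition~\ref{p:3}}

Let $\cY$ be the set of matrices $Y=Y^1\oplus\dots\oplus Y^n$, where $Y^i\in SL(2)$ is monomial and acts in the plane of $e_i$ and $e_{n+i}$. Then $|Y|=|Y^{-1}|=\max_i|Y^i|$. Define
\[
\Phi(Y)=\Big(\sum_{Y^i\text{ diagonal}}w(Y^i)\Big)\Big(\sum_{Y^i\text{ anti-diagonal}}w(Y^i)\Big).
\]
A matrix $Y\in\cY$ lies in $K$ if and only if $\Phi(Y)=0$. The sets
\[
\cY_j=\{Y\in\cY\setminus K:\ T_j/9\le|Y|\le9T_j\},\qquad j\ge0,
\]
are pairwise disjoint. We call them \emph{levels}.

\smallskip
\noindent\textbf{Step 1. Normal form.}
We may assume that $B\notin K$. Suppose that $B$ maps exactly $m$ coordinate axes of the first factor into the second factor. Then it also maps exactly $m$ axes of the second factor into the first, and $0<m<n$. Choose a signed permutation matrix $H\in L_1\cap\Sigma$ such that, for $BH^{-1}$, these axes are those of $e_1,\dots,e_m$ and $e_{n+1},\dots,e_{n+m}$.

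Let $Y_0\in\cY_0$ have its first $m$ blocks equal to $J$ and the others equal to the identity. Then $G=BH^{-1}Y_0^{-1}$ preserves both factors, so $G\in L_1\cap\Sigma$. Also $|G|=|B|$ and $|G^{-1}|=|B^{-1}|$. If $(Y_k)$ is a staircase from $Y_0$ to $K$, then $X_k=GY_kH$ is a staircase from $B$ to $K$. So it suffices to treat $B=Y_0$.

\smallskip
\noindent\textbf{Step 2. One step of the staircase.}
Let $Y\in\cY_j$. Call the type of its first block of maximal norm \emph{passive}, and the other type \emph{active}. Let $h$ and $g$ be the total weights of the passive and of the active blocks. Then $\Phi(Y)=gh$ and $h\ge T_j/9$.

Fix $i>j$, so that $T_i>|Y|$. Apply Lemma~\ref{l:flip} with $T=T_i$ independently to all active blocks, and leave the passive blocks unchanged. By Lemma~\ref{l:rules}(c), the resulting random matrix $Y'\in\cY$ has an attainable law with barycenter $Y$. Let $g'$ and $h'$ be the total weights in $Y'$ of the types that were active and passive in $Y$. By Lemma~\ref{l:flip}(ii),(iii),
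\[
\E g'=g,\qquad h\le h'\le h+10n .
\]
If $g'=0$, then $Y'\in K$ and $|Y'|\le9T_j$. If $g'>0$, then Lemma~\ref{l:flip}(i) gives $Y'\in\cY_i$ and $g'\ge T_i/9$. Therefore
\begin{gather}
\Prob(Y'\in\cY_i)\le\frac{9g}{T_i}\le\frac{81\,\Phi(Y)}{T_iT_j},\label{e:survive}\\
\E\,\Phi(Y')\le g(h+10n)\le\Big(1+\frac{90n}{T_j}\Big)\Phi(Y).\label{e:almost}
\end{gather}

Define a Markov chain $(Y_k)$ starting at $Y_0$ as follows. Points of $K$ are absorbing. From $Y\in\cY_j$, choose $i$ with law $\pi_j$ and make the step just described. Each transition law is a finite convex combination of attainable measures with barycenter $Y$, and hence is attainable. The level increases strictly until absorption.

\smallskip
\noindent\textbf{Step 3. Estimates.}
Put $b_j=\prod_{l\ge j}(1+90n/T_l)$, so that $1\le b_{j+1}\le b_j\le C$. Let $M_k=b_j\Phi(Y_k)$ if $Y_k\in\cY_j$, and $M_k=0$ if $Y_k\in K$. By \eqref{e:almost}, $(M_k)$ is a nonnegative supermartingale. The level $\cY_j$ is visited at most once, and not after time $j$. Stopping at this visit gives
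\[
\sum_k\E\big[\Phi(Y_k)1_{\{Y_k\in\cY_j\}}\big]\le M_0\le b_0n^2 .
\]
Let $v_i$ be the probability that $\cY_i$ is visited. By \eqref{e:survive},
\begin{equation}\label{e:visits}
v_i\le\frac{81\,b_0n^2}{T_i}\sum_{j<i}\frac{\pi_j(i)}{T_j}\qquad\text{for }i\ge1 .
\end{equation}
Consequently
\[
\sum_{i\ge0}T_iv_i\le1+C\sum_{j\ge0}T_j^{-1}\le C .
\]
So almost surely only finitely many levels are visited, and $\tau<\infty$.

Let $\ell$ be the last level visited. By Step 2, $|Y_\tau|=|Y_\tau^{-1}|\le9T_\ell$, which is \eqref{e:3a}. Since $\Prob(\ell=i)\le v_i$, the bound \eqref{e:3b} follows from \eqref{e:visits}. Finally,
\[
\E\sum_{k=0}^\tau|Y_k|\le18\sum_iT_iv_i\le C,
\]
and $\langle Y\rangle\le3|Y|$ on $\cY$. This gives \eqref{e:3c}. \qed

\section{Proof of the rigidity results}\label{s:rigid}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
Let $\Omega=\Omega_1\times\Omega_2$, and let $f_1,f_2$ be the first two scalar components of $f$. For a bounded $\phi\in C^1(\R)$ with bounded derivative, define the distributions
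\[
H^\phi_{ij}=\partial_i\big(\phi(f_1)\,\partial_jf_2\big)-\partial_j\big(\phi(f_1)\,\partial_if_2\big).
\]
Write $m_{ij}(X)=X_{1i}X_{2j}-X_{1j}X_{2i}$. Since $n\ge2$, the minor $m_{il}$ vanishes on $L$ whenever $i\le n<l$.

\smallskip
\noindent\textbf{Step 1. $H^\phi_{il}=0$ for $i\le n<l$.}
It suffices to prove this on a ball $B$ with $\overline{5B}\subset\Omega$. Put $g=|\nabla f|1_{5B}$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator. For Lebesgue points $z,z'\in B$ of $f$ we have the standard inequality
\[
|f(z)-f(z')|\le C|z-z'|\big(\mathcal Mg(z)+\mathcal Mg(z')\big).
\]
Hence there is a $Ct$-Lipschitz map $f^t$ which agrees with $f$ almost everywhere on $B\setminus B_t$, where $B_t=B\cap\{\mathcal Mg>2t\}$. The gradients also agree almost everywhere there. Since $\mathcal Mg\le t+\mathcal M((g-t)_+)$, the weak $L^1$ inequality gives
\[
|B_t|\le Ct^{-1}\int(g-t)_+\,dz .
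\]
By \eqref{e:rigid}, $t^2|B_t|\to0$ along a sequence $t\to\infty$.

Along this sequence, $\phi(f_1^t)\nabla f_2^t\to\phi(f_1)\nabla f_2$ in $L^1(B)$, because the difference vanishes off $B_t$ and is bounded by $C(t+|\nabla f|)$. For the Lipschitz map $f^t$ we have
\[
\partial_i\big(\phi(f_1^t)\partial_lf_2^t\big)-\partial_l\big(\phi(f_1^t)\partial_if_2^t\big)=\phi'(f_1^t)\,m_{il}(\nabla f^t).
\]
The right side vanishes almost everywhere off $B_t$ and is bounded by $Ct^2$. So it tends to zero in $L^1(B)$, which proves the claim.

From the identity $\partial_lH^\phi_{ij}+\partial_iH^\phi_{jl}+\partial_jH^\phi_{li}=0$ we now get
\begin{equation}\label{e:independent}
\partial_lH^\phi_{ij}=0\qquad\text{for }i,j\le n<l .
\end{equation}

\smallskip
\noindent\textbf{Step 2. Blow-up.}
Let $\Omega_*$ be the set of points $\zeta\in\Omega$ at which $\nabla f(\zeta)$ is split and invertible, and at which
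\[
\eps^{-1}\big(f(\zeta+\eps\,\cdot)-f(\zeta)\big)\to l_{\nabla f(\zeta)}\quad\text{in $W^{1,1}$ of the unit ball as }\eps\to0 .
\]
This set has full measure. Let $z=(x,y)$ and $z'=(x,y')$ belong to $\Omega_*$, with $\nabla f(z)\in L_1$. We claim that $\nabla f(z')\in L_1$.

By invertibility there are $i<j\le n$ with $m_{ij}(\nabla f(z))\ne0$. Let $\rho\ge0$ be a nonzero test function on the unit ball, and let $\phi_\eps(s)=\arctan((s-f_1(z))/\eps)$. Let $I_\eps(\zeta)$ be the value of $H^{\phi_\eps}_{ij}$ on the test function $\eps^{1-d}\rho((\cdot-\zeta)/\eps)$. Thus
\[
I_\eps(\zeta)=-\int\phi_\eps(f_1)\,\big[\partial_jf_2\,\partial_i\rho(\xi)-\partial_if_2\,\partial_j\rho(\xi)\big]\,d\xi,
\]
where $f$ and its derivatives are evaluated at $\zeta+\eps\xi$. Join $y$ to $y'$ by a path in $\Omega_2$. By \eqref{e:independent}, $I_\eps(x,\cdot)$ is constant along this path for all small $\eps$. Hence $I_\eps(z)=I_\eps(z')$.

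Let $\zeta\in\Omega_*$ and $\eps\to0$. The bracket converges in $L^1$ to $\partial_jf_2(\zeta)\partial_i\rho-\partial_if_2(\zeta)\partial_j\rho$. If $f_1(\zeta)\ne f_1(z)$, the bounded factor $\phi_\eps(f_1)$ converges in measure to a constant, so $I_\eps(\zeta)\to0$. If $f_1(\zeta)=f_1(z)$, it converges in measure to $\arctan(\nabla f_1(\zeta)\cdot\xi)$. Integration by parts then gives
\[
I_\eps(\zeta)\to m_{ij}(\nabla f(\zeta))\int\frac{\rho(\xi)}{1+(\nabla f_1(\zeta)\cdot\xi)^2}\,d\xi .
\]
For $\zeta=z$ the limit is nonzero. So it is nonzero for $\zeta=z'$, and therefore $m_{ij}(\nabla f(z'))\ne0$. Since $m_{ij}$ vanishes on $L_2$, we conclude that $\nabla f(z')\in L_1$.

\smallskip
\noindent\textbf{Step 3. Conclusion.}
By Step 2, the indicator function of $\{\nabla f\in L_1\}$ is almost everywhere a function of $x$ alone. Interchanging the two factors in both domain and target preserves $L_1$ and $L_2$. Hence the indicator is also almost everywhere a function of $y$ alone, and by Fubini's theorem it is constant. Thus $\nabla f\in L_1$ a.e.\ or $\nabla f\in L_2$ a.e. Since $\Omega_1$ and $\Omega_2$ are connected, $f$ is split.
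\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:spaces}]
If $L^{2,\infty}(\Omega)\subset\mathsf X$, or if $\int_1^\infty\Theta(t)t^{-3}dt<\infty$, then Theorem~\ref{t:main} provides a non-split volume-preserving homeomorphism in the class in question.

Conversely, let $f$ be non-split. By Theorem~\ref{t:rigid} there is $c>0$ such that
\[
\int_\Omega(|\nabla f|-t)_+\,dz\ge c/\max(1,t)\qquad\text{for all }t\ge0 .
\]
Choose $h\ge0$ on $\Omega$ with $|\{h>t\}|=\min(|\Omega|,t^{-2})$. Then $\int(\eps h-t)_+\le\min(\eps\|h\|_{L^1},\eps^2/t)$. So for small $\eps>0$,
\[
\int_\Omega(\eps h-t)_+\,dz\le\int_\Omega(|\nabla f|-t)_+\,dz\qquad\text{for all }t\ge0 .
\]
In terms of decreasing rearrangements, this says that $\int_0^s(\eps h)^*\le\int_0^s|\nabla f|^*$ for all $s$. Rearrangement-invariant norms are monotone under this relation \cite[Chapter 2, Theorem 4.6]{BS88}. Hence $|\nabla f|\in\mathsf X$ implies $h\in\mathsf X$, that is, $L^{2,\infty}(\Omega)\subset\mathsf X$.

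The function $\Theta$ is a superposition of the functions $(\cdot-t)_+$, $t\ge0$, with nonnegative weights. So we also have $\int\Theta(\eps h)\le\int\Theta(|\nabla f|)$. The left side is finite only if $\int_1^\infty\Theta(t)t^{-3}dt<\infty$.
\end{proof}

\end{document}
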